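\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Sep{{\sf Sep}}
\def\Sepp{{\sf Sepp}}
\def\cL{\mathcal{L}}
\def\Z{\mathbb{Z}}

\title{Upper Bounds on Words Separation by Permutations:\\ Which Words Occur in Short Identities?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An automaton separates two words if they lead it to different states. Robson (1996) proved that words of length at most $n$ can be separated with $O(\sqrt n)$ states when every letter must permute the states. In other terms, positive identities of the symmetric group $S_k$ have length $\Omega(k^2)$. We give bounds for such automata that depend on one of the two words only, the other being arbitrary. Almost every word of length $n$ is separated from each other word of length at most $n$ with $O(\log n)$ states, which is optimal up to a factor $O(\log\log n)$. For a word in which no factor of length $R$ occurs more than $R$ times, $Rn^{o(1)}$ states suffice. A local form of this bound shows that an identity of nearly quadratic length would have to be highly repetitive at every scale. The worst-case exponent $1/2$ is not improved.
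\end{abstract}

\section{Introduction}

An automaton that has to distinguish two known words profits greatly from the ability to forget. It can look for a rare pattern, discard each failed attempt, and start counting once the pattern is found. If every letter is required to permute the states, a failed attempt cannot be discarded: its effect stays in the state until the end of the input. Accordingly, the upper bound on words separation has been lowered several times for general automata, while the bound for permutational ones has not moved for thirty years. In this paper we show that permutational automata can nevertheless locate positions in a word, provided that the word is not too repetitive.

All words are over $\Sigma=\{x,y\}$. The length of $w$ is $|w|$, its $i$th letter is $w[i]$, and $w[i..j]$ is the factor from position $i$ to position $j$; the same notation is applied to other sequences. For a deterministic finite automaton (dfa) with initial state $s$, the state reached on $w$ is $s.w$. The dfa \emph{separates} $u$ and $v$ if $s.u\ne s.v$, and it is \emph{permutational} if both letters act bijectively on its states. The least number of states of a dfa separating $u$ and $v$ is $\Sep(u,v)$; for permutational dfa's it is $\Sepp(u,v)$. The maxima over distinct words of length at most $n$ are $\Sep(n)$ and $\Sepp(n)$. Logarithms without a base are natural.

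Following Bulatov, Karpova, Shur, and Startsev \cite{BKSS}, we write $u\cong_k v$ if $u$ and $v$ take equal values under every substitution of elements of $S_k$ for the letters. When $u\ne v$, this is a \emph{positive identity} of $S_k$, with \emph{sides} $u,v$ and \emph{length} $\max(|u|,|v|)$. A substitution together with a starting point is a permutational dfa, whence the following.

\begin{fact}[\cite{BKSS}]\label{f:id}
Distinct words $u,v$ satisfy $u\cong_k v$ exactly when $\Sepp(u,v)>k$.
\end{fact}

The growth of $\Sep(n)$ was first studied by Goral\v{c}\'ik and Koubek \cite{GK}. Up to logarithmic factors, the upper bound was brought down to $n^{2/5}$ by Robson \cite{Rob89}, to $n^{1/3}$ by Chase \cite{Chase}, and recently to $n^{1/4}$ by Bathie \cite{Bat2}. None of these automata is permutational, and the best published bound on $\Sepp(n)$ is still Robson's $O(\sqrt n)$ \cite{Rob96}. In the other direction, the identities found in \cite{BKSS} give $\Sepp(n)\ge(\frac32-o(1))\log n$, which Xu and Regan \cite{XR} improved to $\Omega(\log n\log\log n)$.

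Two independent random words are easy to separate \cite{DESW}. Bathie \cite{Bat1} considered the \emph{half-adversarial} case, in which $u$ is random and $v$ is chosen after seeing $u$, and obtained general dfa's with $(\log n)^{7/3+o(1)}$ states. For general dfa's this can be lowered to $O(\log n)$ by forgetting: wait for the first occurrence of a short factor that is unique in $u$ and ends at the first difference, then count the remaining letters modulo a small prime. We prove that $O(\log n)$ states suffice for permutational dfa's as well (Theorem~\ref{t:random}), and that even general dfa's need $(1-o(1))\log n/\log\log n$ states (Proposition~\ref{p:lower}).

Our main result, Theorem~\ref{t:main}, applies to all words. Define the \emph{repetition index} $\rho(w)$ as the least $R\ge1$ such that no factor of length $R$ occurs in $w$ more than $R$ times. The theorem implies that
\[
\Sepp(u,v)\le \rho(u)\cdot e^{O(\sqrt{\log n\log\log n})}
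\]
for all distinct $u,v$ of length at most $n$. It also beats Robson's exponent as soon as a single factor $w$, starting at the first difference, has $|w|\ge n^{\varepsilon}$ and $\rho(w)\le|w|^{1/2-\varepsilon}$ for a fixed $\varepsilon>0$. Bathie \cite{Bat1} suggested that hard pairs must be repetitive at all scales; this gives a precise statement of that kind for permutational dfa's. Very repetitive words escape the theorem, so it does not improve the bound on $\Sepp(n)$ itself.

The proofs follow the path of a word in an exponentially large automaton, the lamplighter, whose edge counts can be recovered from small automata by summing over characters. Edge counts in a Cayley graph go back to the Magnus embedding \cite{Mag}, and counting subsequences by triangular counters is classical \cite{Eil}. We pass from residues to moments as Chase does \cite{Chase}, and estimate moments with Chebyshev polynomials as in \cite{Xu,Bat2}; see also \cite{BEK}. Cutting words at a rare letter, and choosing a prime by a harmonically weighted collision count, are adapted from \cite{Bat2}. The step that we have not seen elsewhere is Proposition~\ref{p:unique}: in a word with few repetitions, most edges of the lamplighter path are used only once.

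Section~\ref{s:random} introduces the lamplighter and treats random words. Section~\ref{s:rep} is devoted to the repetition index.

\section{Identities with a Random Side}\label{s:random}

For $m\ge1$, the \emph{lamplighter automaton} $\cL_m$ has states $(r,\ell)$, where $r\in\Z_m$ is the \emph{phase} and $\ell:\Z_m\to\Z_2$ gives the values of $m$ \emph{lamps}. Initially the phase and all lamps are zero. The letter $x$ increases the phase by one. The letter $y$ switches the lamp $\ell(r)$ and then increases the phase by one.

An \emph{edge} is a pair consisting of a state and a letter. The $i$th \emph{step} of a word $w$ \emph{uses} the edge formed by the state reached on $w[1..i{-}1]$ and the letter $w[i]$. For a nonempty sequence of edges $E=(e_1,\ldots,e_d)$, an \emph{$E$-chain} in $w$ is a sequence of steps $i_1<\dots<i_d$ in which step $i_j$ uses $e_j$. We call $i_d$ the \emph{end} of the chain, and denote the number of $E$-chains in $w$ by $|w|_E$.

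Although $\cL_m$ has $m2^m$ states, its chains are controlled by automata whose size is linear in $m$.

\begin{proposition}\label{p:chains}
Let $m,p,d\ge1$, let $q$ be an odd prime, and let $u\cong_k v$ with $k\ge mp(2q)^d$. For every sequence $E$ of $d$ edges of $\cL_m$ and every $h\in\Z_p$, the numbers of $E$-chains with end congruent to $h$ modulo $p$ in $u$ and in $v$ are congruent modulo $q$.
\end{proposition}

\begin{proof}
Let the $j$th edge of $E$ be $((r_j,\ell_j),a_j)$. For maps $\alpha,\ell:\Z_m\to\Z_2$ put $\langle\alpha,\ell\rangle=\sum_r\alpha(r)\ell(r)$. Given maps $\alpha_1,\ldots,\alpha_d$, consider the dfa with states
\[
(r,t,b_1,\ldots,b_d,c_1,\ldots,c_d)\in\Z_m\times\Z_p\times\Z_2^d\times\Z_q^d,
\]
starting from zero. On a letter $a$ all coordinates are updated simultaneously, using their old values:
\begin{itemize}
\item $r$ and $t$ increase by one;
\item $b_j$ increases by $\alpha_j(r)$ if $a=y$, and does not change if $a=x$;
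\item $c_j$ increases by $f_jc_{j-1}$, where $c_0=1$.
\end{itemize}
Here $f_j=(-1)^{b_j+\langle\alpha_j,\ell_j\rangle}$ if $r=r_j$, $a=a_j$ and, in the case $j=d$, also $t+1=h$. Otherwise $f_j=0$.

From the new state and the letter one recovers the old $r$ and $t$, then the old $b_j$, and then the old $c_1,\ldots,c_d$ in this order. So the dfa is permutational. It has at most $k$ states, and hence $u$ and $v$ lead it to the same state.

At any moment $b_j=\langle\alpha_j,\ell\rangle$, where $\ell$ is the current lamp configuration of $\cL_m$. If $f_j(i)$ is the value of $f_j$ at step $i$, the final value of $c_d$ is
\[
\sum_{i_1<\dots<i_d}f_1(i_1)\cdots f_d(i_d)\pmod q .
\]
The sum of $(-1)^{\langle\alpha,\ell+\ell_j\rangle}$ over all $\alpha$ equals $2^m$ if $\ell=\ell_j$, and zero otherwise. Therefore the sum of the final values of $c_d$ over all choices of $\alpha_1,\ldots,\alpha_d$ is $2^{md}$ times the number of chains in question. Since $2$ is invertible modulo $q$, the result follows.
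\end{proof}

Already the case $d=p=1$ handles any source of words that has some randomness in each letter.

\begin{theorem}\label{t:random}
Let $0<\varepsilon\le1/2$ and $m,n\ge1$. Let $u$ be a random word of length $n$ in which each letter, conditioned on the preceding ones, takes each of the two values with probability at least $\varepsilon$. With probability at least $1-n^2(1-\varepsilon)^m$, every word $v\ne u$ of length at most $n$ satisfies $\Sepp(u,v)\le6m$.
\end{theorem}

\begin{corollary}\label{c:random}
Let $C>0$ and $n\ge2$. In each of the following cases, with probability at least $1-n^{-C}$ the bound holds simultaneously for all $v\ne u$ of length at most $n$.
\begin{itemize}
\item[(i)] If $u$ is uniformly distributed in $\Sigma^n$, then $\Sepp(u,v)\le6\lceil(C+2)\log_2n\rceil$.
\item[(ii)] If $u$ is obtained from an arbitrary word of length $n$ by changing each letter independently with probability $\varepsilon\in(0,1/2]$, then $\Sepp(u,v)\le6\lceil(C+2)\varepsilon^{-1}\log n\rceil$.
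\end{itemize}
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{t:random}]
Let $s_i$ be the state of $\cL_m$ after $u[1..i]$. If $s_i=s_j$ with $i<j$, then $m$ divides $j-i$, so $i\le j-m$. Fix such $i,j$ and condition on $u[1..j{-}m]$, which determines $s_i$ and $s_{j-m}$. The next $m$ letters act on $m$ different lamps, so at most one choice of these letters gives $s_j=s_i$. This choice has conditional probability at most $(1-\varepsilon)^m$. Thus the states $s_0,\ldots,s_n$ are distinct with probability at least $1-n^2(1-\varepsilon)^m$.

Assume that they are distinct, and let $u\cong_{6m}v$ with $|v|\le n$. The word $u$ uses $n$ edges, once each. By Proposition~\ref{p:chains} with $d=p=1$ and $q=3$, the word $v$ uses each of them at least once. Hence $|v|=n$ and $v$ uses no other edges. These edges form a simple path from the initial state, so $v=u$. It remains to apply Fact~\ref{f:id}.
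\end{proof}

Corollary~\ref{c:random}(i) cannot be improved by much, even for general dfa's.

\begin{proposition}\label{p:lower}
Let $0<\delta<1$ and let $n$ be large enough. For all but at most $2^{n/2}$ words $u\in\Sigma^n$ there is a word $v\in\Sigma^n$, $v\ne u$, with $\Sep(u,v)>(1-\delta)\log n/\log\log n$.
\end{proposition}

\begin{proof}
Put $k=\lfloor(1-\delta)\log n/\log\log n\rfloor$. It is enough to consider dfa's in which all states are reachable. Such a dfa has no nontrivial automorphism fixing the initial state. So, up to isomorphism, there are at most $j^{2j}/(j-1)!\le j(ej)^j$ of them with $j$ states, and at most $A=k^2(ek)^k=n^{1-\delta+o(1)}$ with at most $k$ states. Assign to each word the list of states it reaches in these automata. The number of possible lists is at most $k^A\le2^{n/2}$. Hence at most $2^{n/2}$ words of length $n$ fail to share their list with another such word.
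\end{proof}

\begin{remark}\label{r:solvable}
The transition groups in Proposition~\ref{p:chains} lie in iterated wreath products of cyclic groups, and so are solvable. For automata with solvable transition groups the order $\log n$ is exact. Indeed, $S_k$ has $2^{O(k)}$ conjugacy classes of maximal solvable subgroups \cite{Pyb}, and each solvable subgroup has order at most $24^{(k-1)/3}$ \cite{Dix}. So there are $2^{O(k)}$ such automata with at most $k$ states, up to isomorphism, and the above proof gives the lower bound $\Omega(\log n)$.
\end{remark}

\section{Identities with Few Repetitions}\label{s:rep}

The path of a given word in $\cL_m$ need not be simple, even if the word has no long repeated factors. We show that it is enough for most of its edges to be used once. Note that $\rho$ does not increase when a word is replaced by its factor, and that $\rho(w)\le R$ if no factor of length $R$ is repeated in $w$.

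\begin{theorem}\label{t:main}
There is an absolute constant $C$ with the following property. Let $n\ge16$, and let $u=zu'$ and $v=zv'$ be distinct words of length at most $n$ with longest common prefix $z$. Then for every nonempty prefix $w$ of $u'$,
\[
\Sepp(u,v)\le\rho(w)\sqrt{\frac{n}{|w|}}\;e^{C\sqrt{\log n\log\log n}}.
\]
\end{theorem}

For $|w|=1$ this is Robson's bound up to a factor $n^{o(1)}$. The other extreme is the following.

\begin{corollary}\label{c:global}
Distinct words $u,v$ of length at most $n$ satisfy $\Sepp(u,v)\le\rho(u)\,e^{O(\sqrt{\log n\log\log n})}$.
\end{corollary}

\begin{proof}
If $|u|\ne|v|$, count the length modulo a prime of size $O(\log n)$ that does not divide $|u|-|v|$. Otherwise note that $\Sepp(u,v)=\Sepp(u',v')$ by Fact~\ref{f:id}, and apply the theorem to $u',v'$, with $w=u'$ and with $\max(|u'|,16)$ in place of $n$.
\end{proof}

\begin{corollary}\label{c:structure}
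Consider positive identities $u\cong_k v$ of length $n$, with $k\to\infty$.
\begin{itemize}
\item[(i)] If $\log n\log\log n=o(\log^2k)$, in particular if $n$ is polynomial in $k$, then each side has a factor of length at least $k^{1-o(1)}$ that occurs in it at least $k^{1-o(1)}$ times.
\item[(ii)] If $n\le k^{2+o(1)}$ and the sides begin with different letters, then every nonempty prefix $w$ of either side has $\rho(w)\ge\sqrt{|w|}\,k^{-o(1)}$.
\end{itemize}
\end{corollary}

\begin{proof}
In both cases $\Sepp(u,v)>k$, and the exponential factors above are $k^{o(1)}$. Corollary~\ref{c:global} gives $\rho(u),\rho(v)\ge k^{1-o(1)}$, which implies (i). Statement (ii) follows directly from Theorem~\ref{t:main}.
\end{proof}

We need a standard consequence of the Prime Number Theorem and two auxiliary statements.

\begin{fact}\label{f:primes}
There is a constant $c_0\ge2$ such that for every real $P\ge c_0$ the product of the primes in $(P,2P]$ is at least $e^{P/2}$.
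\end{fact}

The first statement turns the congruences of Proposition~\ref{p:chains} into equalities. For a sequence of edges $E$ and a real polynomial $W$, let $M_w(E,W)$ be the sum of $W(t)$ over all $E$-chains in $w$, where $t$ is the end of the chain.

\begin{proposition}\label{p:moments}
There is an absolute constant $c_1$ with the following property. Let $n\ge16$ and $m,d,D\ge1$. Let $u,v$ have length at most $n$, and let $u\cong_k v$, where
\begin{equation}\label{e:k}
k\ge c_1\,m\,(d+D)\log n\cdot(c_1d\log n)^d .
\end{equation}
Then $M_u(E,W)=M_v(E,W)$ for every sequence $E$ of at most $d$ edges of $\cL_m$ and every polynomial $W$ of degree at most $D$.
\end{proposition}

\begin{proof}
Put $Q=\max(c_0,3d\log n)$ and $P=\max(c_0,3(d+D)\log n)$. If $c_1$ is large enough, then $k\ge2Pm(4Q)^d$.

Fix a prime $p\le2P$ and a residue modulo $p$. The numbers of $E$-chains in $u$ and in $v$ whose end has this residue lie in $[0,n^d]$. By Proposition~\ref{p:chains}, they are congruent modulo every prime in $(Q,2Q]$. The product of these primes exceeds $n^d$, so the two numbers are equal.

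Consequently, for $0\le j\le D$, the integers $M_u(E,t^j)$ and $M_v(E,t^j)$ are congruent modulo every prime in $(P,2P]$. They lie in $[0,n^{d+D}]$, so they are equal as well. The claim follows by linearity.
\end{proof}

The second statement is the core of the argument. A state of $\cL_m$ does not record the last $m$ letters of the input. It does record the last $m$ terms of an auxiliary sequence from which the input can be recovered, and this is a sufficient substitute for pattern matching.

\begin{proposition}\label{p:unique}
Let $n\ge16$, $K\ge1$, and let $w$ be a nonempty word of length at most $n$. There is a prime $m=O(K\rho(w)\log^2n)$ such that for every $N\le|w|$, at most $N/(4K)$ steps of $w[1..N]$ use an edge of $\cL_m$ that is also used by another step of $w[1..N]$.
\end{proposition}

\begin{proof}
Put $R=\rho(w)$ and $G=|w|$. We first choose the prime. Call $i\in\{0,\ldots,G-1\}$ \emph{ambiguous} for $m$ if $i+R\le G$ and there is $j\ne i$ with $0\le j\le G-R$ such that
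\[
j\equiv i\pmod m\qquad\text{and}\qquad w[i{+}1..i{+}R]=w[j{+}1..j{+}R].
\]
For a given $i$, fewer than $R$ numbers $j\ne i$ satisfy the second condition. So the product of the primes for which $i$ is ambiguous is at most $n^R$. Let $\chi_m$ be the sum of $1/(i+1)$ over all $i$ that are ambiguous for $m$. Summing over primes, we get
\[
\sum_m\chi_m\log m\le R\log n\,(1+\log n)\le2R\log^2n .
\]
Put $P=\max(c_0,32KR\log^2n)$. By Fact~\ref{f:primes}, the sum of $\log m$ over the primes in $(P,2P]$ is at least $16KR\log^2n$. So one of these primes has $\chi_m\le1/(8K)$; fix it. Then, for every $N$, at most $N\chi_m\le N/(8K)$ of the numbers $0,\ldots,N-1$ are ambiguous.

Let $s_i$ be the state of $\cL_m$ after $w[1..i]$. For $1\le i\le G$, let $\nu[i]$ be the value of lamp number $(i-1)\bmod m$ in $s_i$. Put $\nu[i]=0$ for $i\le0$, and let $\nu[i]$ be a new symbol $\#$ for $i>G$. For $1\le i\le G$ we have
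\begin{equation}\label{e:nu}
w[i]=x\iff\nu[i]=\nu[i-m].
\end{equation}
Moreover, $s_i=s_j$ if and only if $i\equiv j\pmod m$ and $\nu[i{-}m{+}1..i]=\nu[j{-}m{+}1..j]$.

Call $\nu[i{+}1..i{+}R]$ the \emph{future} of $i$. We claim that if $i,j<G$ are distinct, $s_i=s_j$, and $i$ is not ambiguous, then $i$ and $j$ have different futures. Suppose that the futures coincide. They do not contain $\#$, since the position of the first $\#$ in the future of $i$ determines $i$. Now $\nu[i{-}m{+}1..i{+}R]=\nu[j{-}m{+}1..j{+}R]$, and \eqref{e:nu} gives $w[i{+}1..i{+}R]=w[j{+}1..j{+}R]$. Thus $i$ is ambiguous, a contradiction.

If $N\le m$, then the steps of $w[1..N]$ are made at different phases and there is nothing to prove. Let $m<N\le G$. Denote by $U$ the number of unambiguous $i\in\{0,\ldots,N-1\}$ such that $s_i=s_j$ for some other $j$ in the same range. If step $i+1$ uses a repeated edge, then $i$ is ambiguous or is counted in $U$. So it suffices to show that $U\le N/(8K)$.

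Let $S=\{-m,\ldots,N-1\}$. For $a\in S$ and $h\ge0$ put
\[
B_h(a)=\{a'\in S:\ \nu[a'{+}1..a'{+}h]=\nu[a{+}1..a{+}h]\}.
\]
Say that $a$ \emph{splits at} $h$ if $|B_{h+R}(a)|\le|B_h(a)|/2$. The sets $B_0(a),B_R(a),B_{2R}(a),\ldots$ are nested and contain $a$. Therefore each $a$ splits at no more than $\log_2|S|$ multiples of $R$.

Now fix $h\le m$. Group the numbers $0,\ldots,N-1$ by their states $s_i$, and take a group $Z$ with $|Z|\ge2$. Let $Z$ have $\zeta$ unambiguous members. The numbers $i-h$ with $i\in Z$ belong to one set $B_h$. Those of them that do not split at $h$ belong to one set $B_{h+R}$, because at most one such set occupies more than half of $B_h$. So the corresponding members of $Z$ have the same future.

If $i-h$ does not split for some unambiguous $i\in Z$, then by the claim $j-h$ splits for every other $j\in Z$. This gives $|Z|-1\ge\zeta/2$ splitting numbers. Otherwise the unambiguous members give $\zeta$ splitting numbers. Summing over the groups, we see that at least $U/2$ elements of $S$ split at $h$.

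There are more than $m/R$ multiples of $R$ in $[0,m]$, and $|S|\le2N$. Comparing the two counts of splittings, we obtain
\[
U\le\frac{2R}{m}\,|S|\log_2|S|\le\frac{4NR\log_2(2n)}{32KR\log^2n}\le\frac{N}{8K},
\]
where we used $\log_2(2n)\le\log^2n$ for $n\ge16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
A common prefix can be cancelled in a group, so by Fact~\ref{f:id} we may assume that $z$ is empty. Thus $w$ is a prefix of $u$, and $v$ does not begin with $u[1]$. Put $G=|w|$ and
\[
K=\big\lceil e^{\sqrt{\log n\log\log n}}\big\rceil,\qquad J=\Big\lceil\frac{\log n}{\log K}\Big\rceil,\qquad d=J+2,
\]
\[
a=\big\lceil\sqrt{n/G}\,\big\rceil,\qquad b=\lceil(d+2)\log n\rceil,\qquad D=2ab+2 .
\]
Let $m$ be the prime given by Proposition~\ref{p:unique} for $w$ and $K$, and let $k$ be the least integer satisfying \eqref{e:k}. Since $d=O(\sqrt{\log n/\log\log n})$, we have
\[
k\le\rho(w)\sqrt{n/G}\;e^{O(\sqrt{\log n\log\log n})}.
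\]
We assume $u\cong_k v$ and derive a contradiction; by Fact~\ref{f:id}, this will prove the theorem.

Call $N\ge0$ \emph{$j$-matched} if both words are longer than $N$, $u[N{+}1]=v[N{+}1]$, and
\[
\big|u[1..N]\big|_E=\big|v[1..N]\big|_E
\]
for every sequence $E$ of at most $j$ edges. The number $0$ is not $j$-matched for any $j$. We will find a matched number below $G$, and then decrease it to zero.

\smallskip
\emph{Finding a matched number.} Let $t_0$ be the first step of $w$ whose edge $e$ is used by $w$ only once. By Proposition~\ref{p:unique}, it exists and $t_0-1\le G/(4K)$. We show that $t_0-1$ is $(d-1)$-matched.

Let $\tau$ be the Chebyshev polynomial of the first kind of degree $a$. Recall that $|\tau|\le1$ on $[-1,1]$ and $\tau(1+\xi)\ge1+a^2\xi$ for $\xi\ge0$. Put
\[
g(t)=\tau\Big(1+\frac{2(G+1-t)}{n}\Big),\qquad F(t)=\Big(\frac{g(t)}{g(t_0)}\Big)^{2b}.
\]
Since $G+1-t_0\ge G/2$, we have $g(t_0)\ge1+a^2G/n\ge2$. Hence $F$ is nonnegative, $F(t_0)=1$, and $F(t)\le4^{-b}$ for $G+1\le t\le n$. Note also that $n^{d+2}4^{-b}<1$.

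Apart from $t_0$, all steps of $u$ that use $e$ are greater than $G$. Apply Proposition~\ref{p:moments} to the single edge $e$ and the nonnegative polynomial $W(t)=(t-t_0)^2F(t)$, whose degree is $D$. It gives
\begin{equation}\label{e:tail}
\sum_{\substack{t\ne t_0\\ \text{step $t$ of $v$ uses $e$}}}F(t)\ \le\ M_v(e,W)=M_u(e,W)\le n^34^{-b}<1 .
\end{equation}
On the other hand, $M_v(e,F)=M_u(e,F)\ge1$. So step $t_0$ of $v$ exists and uses $e$. In particular, $u[t_0]=v[t_0]$.

Now let $E$ be a sequence of at most $d-1$ edges, and let $Ee$ be obtained by appending $e$ to it. At most $n^{d-1}$ of the $Ee$-chains in a word have a given end. Separating the chains that end at $t_0$ from the others, we get
\[
M_u(Ee,F)=\big|u[1..t_0{-}1]\big|_E+\theta_u,\qquad M_v(Ee,F)=\big|v[1..t_0{-}1]\big|_E+\theta_v .
\]
Here $0\le\theta_u\le n^{d}4^{-b}<1$, and $0\le\theta_v\le n^{d+2}4^{-b}<1$ by \eqref{e:tail}. The left-hand sides are equal by Proposition~\ref{p:moments}, and hence so are their integer parts. Thus $t_0-1$ is $(d-1)$-matched.

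\smallskip
\emph{Decreasing a matched number.} Let $N$ be $j$-matched, where $1\le N\le G$ and $j\ge2$. Let $i$ be the first step of $u[1..N]=w[1..N]$ whose edge $f$ is used by this prefix only once. By Proposition~\ref{p:unique}, it exists and $i-1\le N/(4K)$. The word $v[1..N]$ also uses $f$ exactly once, say at step $i'$. For every sequence $E$ of at most $j-1$ edges,
\[
\big|u[1..i{-}1]\big|_E=\big|u[1..N]\big|_{Ef}=\big|v[1..N]\big|_{Ef}=\big|v[1..i'{-}1]\big|_E .
\]
Summing over all $E$ consisting of one edge gives $i=i'$. Both steps use $f$, so $u[i]=v[i]$. Therefore $i-1$ is $(j-1)$-matched.

\smallskip
We start from a $(J+1)$-matched number not exceeding $n$. As long as the number is positive, each round divides it by at least $4K$ and lowers $j$ by one. Since $(4K)^J>n$, after at most $J$ rounds we find that $0$ is $1$-matched. This is the required contradiction.
\end{proof}

\section{Conclusion}

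We have bounded the size of a permutational automaton separating $u$ from an arbitrary word $v$ in terms of $u$ alone. For words of length at most $n$:
\begin{itemize}
\item a typical word $u$ of length $n$ needs $O(\log n)$ states, which is exact for automata with solvable transition groups and is within a factor $O(\log\log n)$ of the optimum for all automata;
\item every word $u$ needs at most $\rho(u)\,n^{o(1)}$ states, and Robson's exponent can be attained only if the words are highly repetitive at every scale after their first difference.
\end{itemize}
This falls short of improving the worst-case bound $\Sepp(n)=O(\sqrt n)$. Words with long powers have a large repetition index. So do the prefixes of the Thue--Morse word, which have only $O(R)$ factors of length $R$ and hence index $\Omega(\sqrt n)$. To handle such words, one would like to treat their repeated factors as new letters and apply the argument again with the same phase counter. We expect that $\Sepp(n)=n^{o(1)}$, but have no proof. It would also be interesting to close the gap between Corollary~\ref{c:random} and Proposition~\ref{p:lower}; by Remark~\ref{r:solvable}, a better upper bound would have to use other kinds of automata.

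\begin{thebibliography}{99}

\bibitem{Bat1} G.~Bathie. Separating words with automata in the half-adversarial case. arXiv:2608.28385, 2026.

\bibitem{Bat2} G.~Bathie. Separating words with $O(n^{1/4+o(1)})$ states. arXiv:2612.13417, 2026.

\bibitem{BEK} P.~Borwein, T.~Erd\'elyi, and G.~K\'os. Littlewood-type problems on $[0,1]$. \emph{Proc. London Math. Soc.}, 79:22--46, 1999.

\bibitem{BKSS} A.~A.~Bulatov, O.~Karpova, A.~M.~Shur, and K.~Startsev. Lower bounds on words separation: are there short identities in transformation semigroups? \emph{Electron. J. Combin.}, 24(3):\#P3.35, 2017.

\bibitem{Chase} Z.~Chase. Separating words and trace reconstruction. In \emph{Proc. STOC 2021}, pages 21--31.

\bibitem{DESW} E.~D.~Demaine, S.~Eisenstat, J.~Shallit, and D.~A.~Wilson. Remarks on separating words. In \emph{Proc. DCFS 2011}, LNCS 6808, pages 147--157.

\bibitem{Dix} J.~D.~Dixon. The Fitting subgroup of a linear solvable group. \emph{J. Austral. Math. Soc.}, 7:417--424, 1967.

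\bibitem{Eil} S.~Eilenberg. \emph{Automata, Languages, and Machines}, volume B. Academic Press, 1976.

\bibitem{GK} P.~Goral\v{c}\'ik and V.~Koubek. On discerning words by automata. In \emph{Proc. ICALP 1986}, LNCS 226, pages 116--122.

\bibitem{Mag} W.~Magnus. On a theorem of Marshall Hall. \emph{Ann. of Math.}, 40:764--768, 1939.

\bibitem{Pyb} L.~Pyber. Enumerating finite groups of given order. \emph{Ann. of Math.}, 137:203--220, 1993.

\bibitem{Rob89} J.~M.~Robson. Separating strings with small automata. \emph{Inform. Process. Lett.}, 30(4):209--214, 1989.

\bibitem{Rob96} J.~M.~Robson. Separating words with machines and groups. \emph{RAIRO Inform. Th\'eor. Appl.}, 30(1):81--86, 1996.

\bibitem{Xu} C.~Xu. An elementary proof of the $\widetilde O(n^{1/3})$ bound for separating words. arXiv:2609.08191, 2026.

\bibitem{XR} C.~Xu and K.~Regan. An improved lower bound for separating words by permutation automata. arXiv:2610.11098, 2026.

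\end{thebibliography}

\end{document}
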